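\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
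\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}

\title{On leafwise intersections over symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=G/K$ be a compact symmetric space of rank $r$. The $G$-orbits in $T^*M$ are coisotropic submanifolds, and the regular ones have codimension $r$. We show that every Hamiltonian diffeomorphism of $T^*M$ has a leafwise intersection point on every orbit. On a regular orbit the number of these points is at least the total mod $2$ Betti number of the orbit, provided that they are non-degenerate. No smallness is required of the diffeomorphism. In particular, no orbit is displaceable, and the rigidity of invariant domains under Hamiltonian diffeomorphisms extends from flat tori to all compact symmetric spaces. The proof combines Ziller's explicit cycles with an asymptotic formula for sums of spectral values.
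\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}

Bott and Samelson \cite{BS} and Ziller \cite{Zi} gave bases for the mod $2$ homology of the based and the free loop space of a compact symmetric space, represented by manifolds of broken geodesics. Kupper and Stegemeyer \cite{KS} used these cycles to study string topology. They found non-nilpotent Chas--Sullivan classes in every rank, whereas the based coproduct vanishes mod $2$ on simply connected spaces of rank at least $2$. They relate this difference to the geometry of closed geodesics: in rank $1$ the isometry group is transitive on the unit sphere bundle, while in higher rank its orbits have positive codimension there.

Loop space homology is of interest to geometers mainly because it persists when the dynamical system is changed. It is therefore natural to ask what the explicit cycles say about arbitrary Hamiltonian systems on $T^*M$. In rank $1$ the orbits of the isometry group are the zero section and the sphere bundles. The Rabinowitz Floer homology of a sphere bundle is computed from the homology and cohomology of the free loop space \cite{CFO}, and its non-vanishing forces leafwise intersections for every Hamiltonian diffeomorphism \cite{AF}. In this article we treat the orbits in arbitrary rank.

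Let $M=G/K$ be a compact symmetric space and let $\Phi\colon T^*M\to\fg^*$ be the moment map. The $G$-orbits $C_\lambda\subseteq T^*M$ are parametrized by the points $\lambda$ of a closed Weyl chamber. They are coisotropic, and their characteristic leaves are the fibers of $\Phi$. A \emph{leafwise intersection point} of a Hamiltonian diffeomorphism $\varphi$ on $C_\lambda$ is a point $x\in C_\lambda$ such that $x$ and $\varphi(x)$ lie on the same leaf, that is,
$$\Phi(\varphi(x))=\Phi(x).$$
The problem of finding such points on a coisotropic submanifold goes back to Moser \cite{Mo}. It contains the two problems posed by Arnold, on fixed points and on Lagrangian intersections, as its extreme cases.

\begin{thm}[Theorem \ref{thm_main}]
Let $M$ be a compact symmetric space and let $\varphi$ be a Hamiltonian diffeomorphism of $T^*M$.
\begin{enumerate}
\item Every orbit $C_\lambda$ contains a leafwise intersection point of $\varphi$.
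\item If $\lambda$ is regular and the leafwise intersection points on $C_\lambda$ are non-degenerate, then there are at least $\dim\Hom_*(C_\lambda;\ZZ_2)$ of them.
\end{enumerate}
\end{thm}

For $M=SU(m)$ the bound is $2^{m-1}m!$, and it is attained. The theorem applies, for example, to the time-$t$ map of the geodesic flow of any Riemannian metric on $M$. It then yields a geodesic segment of duration $t$ which has the same $G$-momentum at both ends, in any prescribed orbit.

For a flat torus the theorem is Arnold's inequality for the zero section, see \cite{Ho,LS}. In rank $1$ the first statement follows from \cite{AF,CFO} and \cite{Ho,LS}, and related Morse estimates for translated points on Zoll manifolds are due to Allais \cite{Al}. In higher codimension the general results known to us require that $\varphi$ be small or that the submanifold be of a special kind. Ziltener \cite{Zil} proves the same Betti number bound if the Hofer norm of $\varphi$ is less than the infimum of the positive areas of discs with boundary on a leaf. If $M$ is simply connected of rank at least $2$ and $\lambda$ is generic, this infimum is zero, see Remark \ref{rem_areas}. Other approaches assume that the submanifold is monotone \cite{Zil} or of contact type \cite{Gi,Ka}. Without hypotheses on the submanifold, leafwise intersections can fail to exist \cite{GG}.

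The cycles of Bott and Samelson give a companion statement for cotangent fibers.

\begin{thm}[Theorem \ref{thm_based}]
Let $q,q'\in M$ and let $\lambda$ be regular. In the non-degenerate case there are at least $|W|$ points of $\varphi(T_q^*M)\cap C_\lambda$ whose leaf meets $T^*_{q'}M$, where $W$ is the Weyl group.
\end{thm}

If $q=q'$ and $\varphi$ is generated by a function of $\Phi$, this reduces to the Arnold--Givental inequality for a real flag manifold, which is known, see \cite{BSWX}. A relation between the Floer theory of real flag manifolds and the Pontryagin ring of $M$ was found by Bae, Chow and Leung \cite{BCL}.

Finally, we solve the Hamiltonian embedding and displacement problems for invariant sets.

\begin{thm}[Corollary \ref{cor_rigid}]
Let $U,V\subseteq T^*M$ be $G$-invariant. A Hamiltonian diffeomorphism mapping $U$ into $V$ exists if and only if $U\subseteq V$. One mapping $U$ off $V$ exists if and only if $U\cap V=\emptyset$.
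\end{thm}

For flat tori this is the rigidity discovered by Benci and Sikorav, see \cite{Si}. Non-displaceability of distinguished fibers of moment maps on cotangent bundles was proved by Kawasaki and Orita \cite{KO}. Here it holds for all fibers.

The idea of the proof is as follows. We compose $\varphi$ with the geodesic flow for a long time $\tau$, and we raise the Hamiltonian slightly near $C_\lambda$. Ziller's cycles show that about $\tau^r$ spectral values then drop by an amount of order $\tau$, whereas $\varphi$ changes each of them by a bounded amount only. A spectral value can move only if it is carried by a periodic orbit near $C_\lambda$, and these orbits come from leafwise intersection points. Comparing the leading terms gives the inequality. Differentiating a Weyl law for min-max values is an idea that we take from the work of Irie \cite{Ir} and of Marques, Neves and Song \cite{MNS}.

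We point out what is not achieved. On singular orbits, and in the degenerate case, we prove existence but no multiplicity. The rigidity statement concerns Hamiltonian diffeomorphisms, not arbitrary symplectic embeddings. The method also gives no new lower bound for the number of closed geodesics of a degenerate metric.

In Section \ref{sec_moment} we describe the moment map and the local structure of the leafwise intersection points. Section \ref{sec_spectral} introduces the spectral values and estimates them with Ziller's cycles. The main theorem is proved in Section \ref{sec_main} and its based version in Section \ref{sec_based}. Section \ref{sec_rigid} contains the applications and the examples showing sharpness. Homology is always taken with $\ZZ_2$-coefficients.

\section{The moment map of a symmetric space}\label{sec_moment}

In this section we fix the notation and collect the geometric facts that we need. For the structure theory we refer to \cite[Chapter VII]{He}.

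Let $M$ be a compact connected symmetric space of dimension $n$ and rank $r\geq1$. Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $o$. Let $\fg=\fk\oplus\fm$ be the Cartan decomposition. Choose an $\Ad$-invariant inner product on $\fg$ which induces the metric, and use it to identify $\fg^*$ with $\fg$ and
$$X:=T^*M\cong TM=G\times_K\fm .$$
The moment map is $\Phi[g,Y]=\Ad_gY$. It is preserved by the flow of every $G$-invariant Hamiltonian. A Hamiltonian diffeomorphism of $X$ is the time-$1$ map of a time-dependent Hamiltonian whose flow exists on $[0,1]$.

Fix a maximal abelian subspace $\fa\subseteq\fm$ and an open Weyl chamber $\cC\subseteq\fa$. If $M$ is flat, then $\cC=\fa$. The points of $\cC$ are called \emph{regular}. We set
$$\cF=\{H\in\fa\,|\,\exp H\in K\},\qquad T=\fa/\cF,\qquad Z=\{k\in K\,|\,\Ad_k|_\fa=\mathrm{id}\}.$$
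Every $K$-orbit in $\fm$ meets $\overline{\cC}$ exactly once, and distinct points of $\overline{\cC}$ are not conjugate under $G$. Hence there is a continuous proper map
$$\mu\colon X\to\overline{\cC},\qquad \mu[g,\lambda]=\lambda,$$
and $\mu(x)$ is determined by $\Phi(x)$. The fibers $C_\lambda=\mu^{-1}(\lambda)$ are the $G$-orbits. We put $X_\reg=\mu^{-1}(\cC)$.

\begin{lemma}\label{lem_geometry}
\begin{enumerate}
\item The map $G/Z\times\cC\to X_\reg$, $(gZ,\nu)\mapsto[g,\nu]$, is a diffeomorphism.
\item The formula $H\cdot[g,\nu]=[g\exp H,\nu]$ defines a free action of $T$ on $X_\reg$. For a smooth function $u$ on $\cC$, the Hamiltonian flow of $u\circ\mu$ is $x\mapsto\big(t\nabla u(\mu(x))\big)\cdot x$.
\item The map $\Phi$ induces an injective immersion of $P:=X_\reg/T$ into $\fg$. For regular $\lambda$ we have $\dim P=\dim C_\lambda=2n-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
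Let $\nu\in\cC$. The centralizer $G_\nu$ is connected and its Lie algebra is $\mathrm{Lie}(Z)\oplus\fa$. Thus $G_\nu=Z\exp(\fa)$ and $G_\nu\cap K=Z$. Together with $\fm=\fa\oplus[\fk,\nu]$ this gives (1).

The element $H$ fixes $[g,\nu]$ if and only if $\exp H\in Z$, which means $H\in\cF$. The Liouville form pulls back to $\langle\nu,g^{-1}\dd g\rangle$ on $G\times\cC$. The action preserves this form, and its value on the vector field generated by $H$ is $\langle\nu,H\rangle$. So $\mu$ is the moment map of the $T$-action, which proves (2).

Finally, $P=G/(Z\exp\fa)\times\cC$, and the induced map is $(g,\nu)\mapsto\Ad_g\nu$. It is injective by the above. It is an immersion because $\fa$ is orthogonal to $[\fg,\nu]$.
\end{proof}

We regard $P$ as an immersed submanifold of $\fg$. For any $\lambda$, the symplectic orthogonal of the orbit $C_\lambda$ is the kernel of $\dd\Phi$. At $[e,\lambda]$ its dimension is that of the centralizer of $\lambda$ in $\fm$, which is also the dimension of the fiber $G_\lambda/(G_\lambda\cap K)$ of $\Phi$. Hence $C_\lambda$ is coisotropic and its leaves are the fibers of $\Phi$. For regular $\lambda$ they are the $T$-orbits.

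\begin{definition}
Let $\varphi$ be a Hamiltonian diffeomorphism of $X$. A point $x\in X$ is a \emph{leafwise intersection point} if $\Phi(\varphi(x))=\Phi(x)$. Such a point $x\in C_\lambda$ with $\lambda$ regular is \emph{non-degenerate} if the linear map
$$D_x:=\dd(\Phi\circ\varphi)_x-\dd\Phi_x\colon T_xX\to T_{\Phi(x)}P$$
is injective on $T_xC_\lambda$.
\end{definition}

\begin{lemma}\label{lem_sheets}
Let $\lambda$ be regular and assume that all leafwise intersection points of $\varphi$ on $C_\lambda$ are non-degenerate. Then their number $N\geq0$ is finite. There are an open ball $B\subseteq\cC$ around $\lambda$, smooth maps $x_1,\dots,x_N\colon B\to X_\reg$ and compactly supported smooth maps $\theta_1,\dots,\theta_N\colon\fa\to\fa$ such that for all $\nu\in B$ the following holds.
\begin{enumerate}
\item The leafwise intersection points on $C_\nu$ are exactly $x_1(\nu),\dots,x_N(\nu)$.
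\item The kernel of $D_{x_i(\nu)}$ is the image of $(\dd x_i)_\nu$.
\item $\varphi(x_i(\nu))=(-\theta_i(\nu))\cdot x_i(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_geometry}(3), at a non-degenerate point $D_x$ maps $T_xC_\lambda=\ker\dd\mu_x$ isomorphically onto $T_{\Phi(x)}P$. By the implicit function theorem the leafwise intersection points near $x$ form an $r$-dimensional submanifold with tangent spaces $\ker D$, on which $\mu$ is a local diffeomorphism. The set of all leafwise intersection points is closed and $\mu$ is proper. This gives finiteness, (1) and (2).

The points $\varphi(x_i(\nu))$ and $x_i(\nu)$ lie in the same $T$-orbit, so they differ by a smooth map $B\to T$. Lift it to $\fa$, shrink $B$ and cut off to obtain $\theta_i$.
\end{proof}

\section{Completing manifolds and spectral values}\label{sec_spectral}

In this section we prove two estimates for sums of spectral values. The lower estimate comes from Ziller's completing manifolds, the upper one from Floer theory.

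Let $\Lambda M$ be the space of $H^1$-loops and let $E(\gamma)=\frac12\int_0^1|\dot\gamma|^2\,\dd t$. The critical manifolds of $E$ are indexed by $H\in\cF\cap\overline{\cC}$. The manifold $\Sigma_H$ consists of the loops $t\mapsto g\exp(tH)o$ with $g\in G$. It has energy $\frac12|H|^2$ and is identified with $C_H$ by the initial velocity. We write
$$b_H=\dim\Hom_*(C_H),\qquad b=\dim\Hom_*(G/Z).$$
The numbers $b_H$ take finitely many values, and $b_H=b$ for regular $H$.

\begin{prop}[Ziller \cite{Zi}, see also {\cite[Sections 3 and 5]{KS}}]\label{prop_ziller}
For each $H\in\cF\cap\overline{\cC}$ there are a closed manifold $\Gamma_H$, a continuous map $\Gamma_H\to\Lambda M$ and a $b_H$-dimensional subspace $V_H$ of the image of $\Hom_*(\Gamma_H)$ with the following properties.
\begin{enumerate}
\item Every loop in the image of $\Gamma_H$ is piecewise of the form $t\mapsto g\exp(tH)o$ with $g\in G$.
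\item $\Hom_*(\Lambda M)=\bigoplus_HV_H$, and the image of $\Hom_*(\{E<a\})$ is the sum of those $V_H$ for which $\frac12|H|^2<a$.
\end{enumerate}
\end{prop}

By (1), these loops satisfy $\mu(\dot\gamma(t))=H$ for almost all $t$. So they can be used for any $G$-invariant Lagrangian, and not only for the energy.

For $\tau\geq1$ let $\mathcal H_\tau$ be the set of smooth functions $\sH\colon\RR/\ZZ\times X\to\RR$ which equal $\frac\tau2|x|^2$ outside a compact set. By an \emph{orbit} of $\sH$ we mean a $1$-periodic orbit $z$, in any free homotopy class. Its \emph{action} is $\int_zp\,\dd q-\int_0^1\sH_t(z(t))\,\dd t$. We use the following consequence of the work of Abbondandolo and Schwarz \cite{AS}, see also \cite{SW,Ab}.

\begin{prop}\label{prop_floer}
To each $\sH\in\mathcal H_\tau$ one can assign real numbers $c_1(\sH)\leq c_2(\sH)\leq\dots$ with the following properties.
\begin{enumerate}
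\item $|c_j(\sH)-c_j(\sH')|\leq\sup|\sH-\sH'|$ for all $\sH,\sH'\in\mathcal H_\tau$.
\item If $\sH$ has exactly $m\geq0$ orbits of action $a$, and all of them are non-degenerate, then $c_j(\sH)=a$ for at most $m$ indices $j$.
\item Suppose that the fiberwise Hessian of $\sH$ is positive definite, and let $\mathcal S\colon\Lambda M\to\RR$ be the action functional of the Legendre dual Lagrangian. Then $c_j(\sH)$ is the infimum of all $a$ such that $\Hom_*(\{\mathcal S<a\})\to\Hom_*(\Lambda M)$ has rank at least $j$.
\end{enumerate}
\end{prop}

\begin{proof}
We recall what is shown in \cite[Sections 1 and 3]{AS}. A Hamiltonian of quadratic growth whose orbits are non-degenerate has a Floer complex. It is generated by the orbits and filtered by the action, with finitely many generators below each level. Continuation maps induce isomorphisms in homology, and the one from $\sH$ to $\sH'$ preserves the filtration if $\sH\leq\sH'$. In the fiberwise convex case the Floer complex is isomorphic, as a filtered complex, to the Morse complex of $\mathcal S$. Since we work mod $2$ and use no grading, orientations play no role. The growth conditions of \cite{AS} hold on $\mathcal H_\tau$, and they persist if one adds a function that is bounded in $C^2$.

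For a non-degenerate Hamiltonian let $c_j$ be the infimum of all $a$ such that the image of $\mathrm{HF}^{<a}\to\mathrm{HF}$ has dimension at least $j$. Then (1) and (3) hold. Every $\sH\in\mathcal H_\tau$ becomes non-degenerate after an arbitrarily small perturbation. So $c_j$ extends to $\mathcal H_\tau$ by continuity, and (1) and (3) remain true.

In the situation of (2), the orbits of bounded action form a compact set. Hence there is a $\delta>0$ such that every sufficiently small non-degenerate perturbation of $\sH$ has exactly $m$ orbits with action in $[a-\delta,a+\delta]$. The dimension of the above image then grows by at most $m$ across this interval. Now (2) follows from (1).
\end{proof}

The set of actions of the orbits of $\sH$ has measure zero. To see this, let $A(x)$ be the action of the trajectory $[0,1]\to X$ starting at $x$. Near a fixed point, write the time-$1$ map in canonical coordinates as $(q,p)\mapsto(\tilde q,\tilde p)$. Then $\dd A=\tilde p\,\dd\tilde q-p\,\dd q$, so the smooth function $A-p(\tilde q-q)$ has differential $(\tilde p-p)\,\dd\tilde q-(\tilde q-q)\,\dd p$. The actions of the nearby orbits are critical values of this function, and Sard's theorem applies.

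We now bound the total motion of the spectral values from above.

\begin{lemma}\label{lem_upper}
Let $\sH^s\in\mathcal H_\tau$, $s\in[0,\epsilon]$, be a family which is Lipschitz in $s$ for the supremum norm. Let $z_\iota^s$, $\iota\in I$, be finitely many smooth families of non-degenerate orbits of $\sH^s$ whose actions $a_\iota(s)$ are non-increasing. Assume that there is a null set $S\subseteq\RR$ which contains the action of every other orbit of $\sH^s$, for all $s$. Then for every $J$
$$\sum_{j=1}^J\big(c_j(\sH^0)-c_j(\sH^\epsilon)\big)\leq\sum_{\iota\in I}\big(a_\iota(0)-a_\iota(\epsilon)\big).$$
\end{lemma}

\begin{proof}
The functions $c_j(s)=c_j(\sH^s)$ are Lipschitz. The derivative of a Lipschitz function vanishes almost everywhere on the preimage of a null set. Applying this to $c_j$ and to $c_j-a_\iota$, we see that for almost every $s$, all $j\leq J$ and all $\iota\in I$,
$$c_j(s)\in S\ \Longrightarrow\ c_j'(s)=0,\qquad\qquad c_j(s)=a_\iota(s)\ \Longrightarrow\ c_j'(s)=a_\iota'(s).$$
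Fix such an $s$. By Proposition \ref{prop_floer}(2) there is an injection $j\mapsto\iota(j)$ from $\{j\leq J\,|\,c_j(s)\notin S\}$ into $I$ with $c_j(s)=a_{\iota(j)}(s)$. Since $a'_\iota\leq0$, we obtain $-\sum_{j\le J}c_j'(s)\leq-\sum_{\iota\in I}a_\iota'(s)$. Integration over $s$ completes the proof.
\end{proof}

For the lower bound, fix a smooth function $f\geq0$ on $\fa$ which is not identically zero and has compact support in $\cC$. Then $f\circ\mu$ is smooth on $X$. Fix also a smooth function $\chi\geq0$ on $\RR/\ZZ$ with support in $(\frac12,1)$ and integral $1$. Define
$$\sK^s_t(x)=\tau\Big(\tfrac12|x|^2+s\,\chi(t)f(\mu(x))\Big),\qquad\qquad\sigma_\tau=\sum_{H\in\cF}f(H/\tau).$$
There is an $s_0>0$, independent of $\tau$, such that $\sK^s$ has positive definite fiberwise Hessian for $0\leq s\leq s_0$. Moreover
\begin{equation}\label{eq_riemann}
\lim_{\tau\to\infty}\tau^{-r}\sigma_\tau=\frac{1}{\mathrm{vol}(T)}\int_\fa f=:\sigma>0 .
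\end{equation}

\begin{lemma}\label{lem_lower}
There is a constant $A_1$ such that for every $\tau\geq1$ there is an integer $J_\tau\leq A_1\tau^r$ with
$$\sum_{j=1}^{J_\tau}\big(c_j(\sK^0)-c_j(\sK^s)\big)\geq b\,s\,\tau\,\sigma_\tau-A_1s^2\tau^{r+1}\qquad\text{for all }0\leq s\leq s_0 .$$
\end{lemma}

\begin{proof}
Choose $R$ such that $f$ is supported in the ball of radius $R$ about $0$. In this proof all sums over $H$ run over $H\in\cF\cap\overline{\cC}$ with $|H|\leq\tau R$. Let $J_\tau=\sum_Hb_H$, so that $J_\tau=O(\tau^r)$.

The Lagrangian action of $\sK^0$ is $E/\tau$. Propositions \ref{prop_ziller}(2) and \ref{prop_floer}(3) therefore give
\begin{equation}\label{eq_zero}
\sum_{j=1}^{J_\tau}c_j(\sK^0)=\sum_Hb_H\,\frac{|H|^2}{2\tau}.
\end{equation}

Let $L^s_t$ be the Legendre dual of $\sK^s_t$, and let $\kappa$ be a Lipschitz constant for $f\circ\mu$ along the fibers of $X$. For $w\in TM$, maximizing over the fiber of $w$, we have
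\begin{align*}
L_t^s(\tau w)&=\tau\Big(\tfrac12|w|^2+\max_p\big(-\tfrac12|p-w|^2-s\chi(t)f(\mu(p))\big)\Big)\\
&\leq\tau\Big(\tfrac12|w|^2-s\chi(t)f(\mu(w))+\tfrac12s^2\chi(t)^2\kappa^2\Big).
\end{align*}
By Proposition \ref{prop_ziller}(1), the Lagrangian action of every loop in the image of $\Gamma_H$ is thus at most
$$\alpha_H:=\frac{|H|^2}{2\tau}-s\tau f(H/\tau)+\tfrac12\tau s^2\kappa^2\int_0^1\chi^2\,\dd t .$$
List the numbers $\alpha_H$, each repeated $b_H$ times, in increasing order. The spaces $V_H$ are linearly independent, so $c_j(\sK^s)$ is at most the $j$-th entry of this list. Hence $\sum_{j\leq J_\tau}c_j(\sK^s)\leq\sum_Hb_H\alpha_H$. We subtract this from \eqref{eq_zero}. Since $b_H=b$ whenever $f(H/\tau)\neq0$, the claim follows.
\end{proof}

\section{Leafwise intersection points}\label{sec_main}

In this section we prove the main result.

\begin{theorem}\label{thm_main}
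Let $M$ be a compact symmetric space and let $\varphi$ be a Hamiltonian diffeomorphism of $T^*M$.
\begin{enumerate}
\item For every $\lambda\in\overline{\cC}$ there is a point $x\in C_\lambda$ with $\Phi(\varphi(x))=\Phi(x)$.
\item If $\lambda$ is regular and all these points are non-degenerate, then there are at least $\dim\Hom_*(C_\lambda;\ZZ_2)$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (2). Let $N\geq0$ be the number of leafwise intersection points on $C_\lambda$. We have to show that $N\geq b$.

\medskip
\emph{Step 1: A family of Hamiltonians.} We can cut off the Hamiltonian of $\varphi$ without changing $\varphi$ or $\varphi^{-1}$ on the disc bundle of radius $|\lambda|+1$. After a reparametrization of time, $\varphi$ is then generated by a compactly supported Hamiltonian $\sF_t$ which vanishes unless $t$ lies in a compact subset of $(0,\frac12)$. Let $\varphi^t$ be its flow and let $\psi^t$ be the geodesic flow, generated by $\frac12|x|^2$.

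Take $B$, $x_i$ and $\theta_i$ from Lemma \ref{lem_sheets}, and choose the function $f$ of Section \ref{sec_spectral} with support in $B$. Define
$$\sH^s_t=\sK^s_t+\sF_t\circ\psi^{-\tau t},\qquad t\in[0,1].$$
This is an element of $\mathcal H_\tau$, and
\begin{equation}\label{eq_close}
\sup|\sH^s-\sK^s|=\sup|\sF|
\end{equation}
is independent of $s$ and $\tau$.

For $t\leq\frac12$ the flow of $\sH^s$ is $\psi^{\tau t}\circ\varphi^t$. For $t\geq\frac12$ the Hamiltonian is the $G$-invariant function $\sK^s_t$. Hence the time-$1$ map $\Psi_s$ satisfies $\Phi\circ\Psi_s=\Phi\circ\varphi$. If $\nu=\mu(\varphi(x))$ is regular, then Lemma \ref{lem_geometry}(2) gives
\begin{equation}\label{eq_timeone}
\Psi_s(x)=\big(\tau\nu+\tau s\nabla f(\nu)\big)\cdot\varphi(x).
\end{equation}

From now on let $0<\epsilon\leq s_0$ be so small and $\tau$ so large that the maps $\epsilon\nabla f$ and $\theta_i/\tau$ have Lipschitz constants at most $\frac13$. Let $s\in[0,\epsilon]$. Then
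$$u_{i,s}\colon\fa\to\fa,\qquad u_{i,s}(\nu)=\tau\nu+\tau s\nabla f(\nu)-\theta_i(\nu),$$
is a diffeomorphism. For $H\in\cF$ put $\nu_{i,H}(s)=u_{i,s}^{-1}(H)$. If this point lies outside $\supp f$ for one value of $s$, then it does not depend on $s$. So the finite set
$$I=\{(i,H)\,|\,1\le i\le N,\ H\in\cF,\ \nu_{i,H}(s)\in\supp f\}$$
is independent of $s$.

\medskip
\emph{Step 2: The orbits.} Let $z$ be an orbit of $\sH^s$, let $x=z(0)$ and let $\nu=\mu(x)$. From $\Psi_s(x)=x$ we get $\Phi(\varphi(x))=\Phi(x)$, so $x$ is a leafwise intersection point. Moreover $\mu(z(t))=\nu$ for $t\geq\frac12$.

If $\nu\notin\supp f$, then $z$ is also an orbit of $\sH^0$, with the same action. This action lies in the null set $S$ of actions of $\sH^0$.

If $\nu\in\supp f$, then $x=x_i(\nu)$ for some $i$. By \eqref{eq_timeone} and Lemma \ref{lem_sheets}(3),
\begin{equation}\label{eq_sheet}
\Psi_s(x_i(\nu'))=u_{i,s}(\nu')\cdot x_i(\nu')\qquad\text{for all }\nu'\in B .
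\end{equation}
As $T$ acts freely, $x_i(\nu)$ is a fixed point if and only if $u_{i,s}(\nu)\in\cF$. The orbits with $\nu\in\supp f$ are therefore exactly the orbits $z^s_\iota$ through the points $x_i(\nu_\iota(s))$, where $\iota=(i,H)\in I$. They depend smoothly on $s$.

These orbits are non-degenerate. Indeed, suppose that $\dd\Psi_s(v)=v$ at $x=x_i(\nu)$. Differentiating $\Phi\circ\Psi_s=\Phi\circ\varphi$ gives $D_xv=0$. By Lemma \ref{lem_sheets}(2) we have $v=\dd x_i(w)$ for some $w\in\fa$. Differentiating \eqref{eq_sheet} shows that $\dd\Psi_s(v)-v$ is the value at $x$ of the vector field generated by $\dd u_{i,s}(w)\in\fa$. The action is free and $u_{i,s}$ is a diffeomorphism, so $w=0$.

Since $z_\iota^s$ is a critical point of the action functional, its action $a_\iota(s)$ satisfies
\begin{equation}\label{eq_derivative}
a_\iota'(s)=-\int_0^1\partial_s\sH^s_t(z^s_\iota(t))\,\dd t=-\tau f(\nu_\iota(s))\leq0 .
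\end{equation}

\medskip
\emph{Step 3: Comparison.} The definition of $\nu_{i,H}$ gives
$$|\nu_{i,H}(s)-H/\tau|\leq\epsilon\sup|\nabla f|+\tau^{-1}\sup|\theta_i| .$$
In particular $|I|=O(\tau^r)$. As $f$ is Lipschitz and non-negative, there is a constant $A_2$, independent of $s$, $\epsilon$ and $\tau$, with
$$\sum_{\iota\in I}f(\nu_\iota(s))\leq N\sigma_\tau+A_2(\epsilon+\tau^{-1})\tau^r .$$
Let
$$\Delta=\sum_{j=1}^{J_\tau}\big(c_j(\sH^0)-c_j(\sH^\epsilon)\big).$$
Lemma \ref{lem_upper} and \eqref{eq_derivative} yield
$$\Delta\leq N\epsilon\tau\sigma_\tau+A_2\,\epsilon\,(\epsilon+\tau^{-1})\,\tau^{r+1}.$$
On the other hand, Lemma \ref{lem_lower}, Proposition \ref{prop_floer}(1) and \eqref{eq_close} yield
$$\Delta\geq b\,\epsilon\tau\sigma_\tau-A_1\epsilon^2\tau^{r+1}-2A_1\tau^r\sup|\sF| .$$
Divide both inequalities by $\epsilon\tau^{r+1}$ and let $\tau\to\infty$. By \eqref{eq_riemann},
$$(b-N)\,\sigma\leq(A_1+A_2)\,\epsilon .$$
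Since $\epsilon$ can be arbitrarily small and $\sigma>0$, we conclude that $N\geq b$. This proves (2).

\medskip
If a regular orbit contained no leafwise intersection point, the hypothesis of (2) would hold with $N=0$, contradicting $b>0$. An arbitrary $\lambda\in\overline{\cC}$ is a limit of regular points $\lambda_l$. As $\mu$ is proper, leafwise intersection points on the orbits $C_{\lambda_l}$ subconverge to a point of $C_\lambda$. The limit is again a leafwise intersection point, which proves (1).
\end{proof}

\begin{remark}\label{rem_areas}
For $x\in C_\lambda$ with $\lambda$ regular and $H\in\cF$, the loop $t\mapsto(tH)\cdot x$ lies on a leaf, and the integral of the Liouville form over it is $\langle\lambda,H\rangle$. If $M$ is simply connected, the loop bounds a disc of this area. For $r\geq2$ and generic $\lambda$ these areas are dense in $\RR$. So there is no energy threshold below which discs with boundary on a leaf could be ignored.
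\end{remark}

\section{The based loop space}\label{sec_based}

In this section we replace the free loop space by the space $\Omega_{qq'}M$ of paths from $q$ to $q'$, and Ziller's cycles by those of Bott and Samelson.

A \emph{leafwise chord over} $\lambda$ is a pair $(x,x')\in T^*_qM\times(T^*_{q'}M\cap C_\lambda)$ with $\Phi(\varphi(x))=\Phi(x')$. Since $\Phi$ is injective on cotangent fibers, $x'$ is determined by $x$. For regular $\lambda$ we call the pair \emph{non-degenerate} if
$$(v,v')\mapsto\dd(\Phi\circ\varphi)(v)-\dd\Phi(v')$$
is injective on the tangent space of $T^*_qM\times(T^*_{q'}M\cap C_\lambda)$. Note that this manifold has dimension $2n-r=\dim P$.

\begin{theorem}\label{thm_based}
Let $q,q'\in M$ and let $\varphi$ be a Hamiltonian diffeomorphism of $T^*M$. There is a leafwise chord over every $\lambda\in\overline{\cC}$. If $\lambda$ is regular and all leafwise chords over $\lambda$ are non-degenerate, then there are at least $|W|$ of them.
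\end{theorem}

\begin{proof}
As before, it suffices to prove the second statement. Let $N$ be the number of leafwise chords over $\lambda$. We may assume $q=o$. By compactness and the implicit function theorem, neither $N$ nor the non-degeneracy changes under a small motion of $q'$. So we may assume that $q'$ is a regular value of the surjective map
$$K/Z\times T\to M,\qquad(kZ,H)\mapsto k\exp(H)o,$$
between closed $n$-manifolds. Then $q'$ is not conjugate to $o$. The initial velocities of the geodesics $[0,1]\to M$ from $o$ to $q'$ form a non-empty finite union of sets $\Ad_k(H_0+\cF)$. Hence there are $O(\tau^r)$ such geodesics of length at most $\tau R$. Already one of these sets gives
\begin{equation}\label{eq_based}
\liminf_{\tau\to\infty}\ \tau^{-r}\sum_\gamma f\big(\mu(\dot\gamma(0))/\tau\big)\geq\frac1{\mathrm{vol}(T)}\int_\fa f(\mu[e,H])\,\dd H=|W|\,\sigma,
\end{equation}
where the sum runs over all geodesics $\gamma$ from $o$ to $q'$.

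By \cite{BS}, each $\gamma$ has a cycle in $\Omega_{oq'}M$ consisting of paths which are piecewise of the form $t\mapsto k\gamma(t)$ with $k\in K$. The classes of the cycles belonging to the geodesics of energy less than $a$ form a basis of the image of $\Hom_*(\{E<a\})$ in $\Hom_*(\Omega_{oq'}M)$. This is the analogue of Proposition \ref{prop_ziller}.

The results of \cite{AS} also cover trajectories from $T^*_oM$ to $T^*_{q'}M$. So Proposition \ref{prop_floer} and Lemma \ref{lem_upper} hold with these trajectories in place of orbits. Their actions again form a null set, because they are critical values of the locally defined functions $A-\tilde p(\tilde q-q')$ on $T_o^*M$. The proof of Lemma \ref{lem_lower} then applies with $b\sigma_\tau$ replaced by the sum in \eqref{eq_based}.

As in Lemma \ref{lem_sheets}, the leafwise chords over the points $\nu$ of a ball $B$ around $\lambda$ form $N$ smooth families $(x_i(\nu),x_i'(\nu))$. Their tangent spaces are the kernels of the linearized equation, and we can write $\varphi(x_i(\nu))=(-\theta_i(\nu))\cdot x_i'(\nu)$. Define $\sH^s$, $u_{i,s}$ and $I$ as in Step 1 of the proof of Theorem \ref{thm_main}.

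The end points of a trajectory of $\sH^s$ from $T_o^*M$ to $T^*_{q'}M$ form a leafwise chord over some $\nu$. If $\nu\notin\supp f$, then the trajectory and its action do not depend on $s$. Equation \eqref{eq_sheet} becomes
$$\Psi_s(x_i(\nu))=u_{i,s}(\nu)\cdot x_i'(\nu).$$
A $T$-orbit meets $T^*_{q'}M$ at most once, so the remaining trajectories are again indexed by $I$. They are non-degenerate: if $v$ and $v'=\dd\Psi_s(v)$ are tangent to the two fibers, then $(v,v')=(\dd x_i(w),\dd x_i'(w))$ for some $w\in\fa$, and the last equation forces $\dd u_{i,s}(w)=0$. Their actions satisfy \eqref{eq_derivative}. Step 3 together with \eqref{eq_based} now gives $(|W|-N)\sigma\leq(A_1+A_2)\epsilon$ for all small $\epsilon$. Hence $N\geq|W|$.
\end{proof}

The bound is attained for $\varphi=\mathrm{id}$ and generic $q,q'$. In this case the leafwise chords over $\lambda$ correspond to the Weyl chambers of the unique maximal flat through $q$ and $q'$.

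\section{Rigidity of invariant sets}\label{sec_rigid}

In this last section we draw the consequences for invariant sets and discuss the sharpness of Theorem \ref{thm_main}.

\begin{cor}\label{cor_rigid}
Let $M$ be a compact symmetric space.
\begin{enumerate}
\item No $G$-orbit in $T^*M$ can be displaced from itself by a Hamiltonian diffeomorphism. The same holds for the product of an orbit with the zero section of $T^*S^1$.
\item Let $U,V\subseteq T^*M$ be $G$-invariant and let $\varphi$ be a Hamiltonian diffeomorphism. If $\varphi(U)\subseteq V$, then $U\subseteq V$. If $\varphi(U)\cap V=\emptyset$, then $U\cap V=\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
A leafwise intersection point $x\in C_\lambda$ satisfies $\varphi(x)\in C_\lambda$, which gives the first claim in (1). The second one is the first claim for the symmetric space $M\times S^1$.

For (2), note that $U$ and $V$ are unions of orbits. If $C_\lambda\subseteq U$ and $\varphi(U)\subseteq V$, then $V$ meets $C_\lambda$ by (1) and therefore contains it. If $C_\lambda\subseteq U\cap V$, then $\varphi(U)\cap V$ contains $\varphi(C_\lambda)\cap C_\lambda\neq\emptyset$.
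\end{proof}

In particular, the unit codisc bundle of one invariant Finsler metric can be moved into that of another by a Hamiltonian diffeomorphism only if the first metric is pointwise at most the second.

\begin{prop}\label{prop_sharp}
Let $\lambda$ be regular and let $h$ be a Morse function on $C_\lambda$. There is a Hamiltonian diffeomorphism whose leafwise intersection points on $C_\lambda$ are non-degenerate and are in bijection with the critical points of $h$.
\end{prop}

\begin{proof}
Extend $h$ to a compactly supported function on $X$, with Hamiltonian vector field $Y$ and flow $\varphi^t$. Choose a Riemannian metric on $P$. For small $t>0$,
$$x\mapsto t^{-1}\exp_{\Phi(x)}^{-1}\big(\Phi(\varphi^t(x))\big)$$
is a section of $\Phi^*TP$ over $C_\lambda$. Its zeros are the leafwise intersection points of $\varphi^t$, and the transverse zeros are the non-degenerate ones. As $t\to0$, it converges in $C^1$ to $\dd\Phi(Y)$.

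For $\xi\in\fg$, the function $\langle\dd\Phi(Y),\xi\rangle$ is, up to a fixed sign, the derivative of $h$ along the vector field generated by $\xi$. Since $G$ is transitive on $C_\lambda$ and $\dim C_\lambda=\dim P$, the section $\dd\Phi(Y)$ is the image of $\dd h$ under a bundle isomorphism $T^*C_\lambda\to\Phi^*TP$. Its zeros are thus transverse and are the critical points of $h$. They persist for small $t$, and no other zeros appear.
\end{proof}

So the bound in Theorem \ref{thm_main}(2) is optimal whenever $G/Z$ carries a $\ZZ_2$-perfect Morse function. For $M=SU(m)$ a regular orbit is the product of $SU(m)$ with the manifold of complete flags in $\mathbb C^m$. Both factors have perfect Morse functions, with $2^{m-1}$ and $m!$ critical points respectively. Hence the least number of leafwise intersection points on a regular orbit, in the non-degenerate case, is exactly $2^{m-1}m!$.

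\begin{thebibliography}{BSWX}

\bibitem[AS]{AS} A. Abbondandolo and M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, IRMA Lect. Math. Theor. Phys. 24, Eur. Math. Soc., 2015, 271--485.

\bibitem[AF]{AF} P. Albers and U. Frauenfelder, \emph{Leaf-wise intersections and Rabinowitz Floer homology}, J. Topol. Anal. \textbf{2} (2010), 77--98.

\bibitem[Al]{Al} S. Allais, \emph{Morse estimates for translated points on unit tangent bundles}, preprint (2022).

\bibitem[BCL]{BCL} H. Bae, C. H. Chow and N. C. Leung, \emph{Applications of the theory of Floer to symmetric spaces}, arXiv:2103.00382.

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, Y. Wang and G. Xu, \emph{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

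\bibitem[BS]{BS} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.

\bibitem[CFO]{CFO} K. Cieliebak, U. Frauenfelder and A. Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 957--1015.

\bibitem[Gi]{Gi} V. L. Ginzburg, \emph{Coisotropic intersections}, Duke Math. J. \textbf{140} (2007), 111--163.

\bibitem[GG]{GG} V. L. Ginzburg and B. Z. G\"urel, \emph{Fragility and persistence of leafwise intersections}, Math. Z. \textbf{280} (2015), 989--1004.

\bibitem[He]{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Ho]{Ho} H. Hofer, \emph{Lagrangian embeddings and critical point theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 407--462.

\bibitem[Ir]{Ir} K. Irie, \emph{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J. Mod. Dyn. \textbf{9} (2015), 357--363.

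\bibitem[Ka]{Ka} J. Kang, \emph{Generalized Rabinowitz Floer homology and coisotropic intersections}, Int. Math. Res. Not. (2013), 2271--2322.

\bibitem[KO]{KO} M. Kawasaki and R. Orita, \emph{Rigid fibers of spinning tops}, arXiv:1905.13112.

\bibitem[KS]{KS} P. Kupper and M. Stegemeyer, \emph{On the string topology of symmetric spaces of higher rank}, arXiv:2212.09350.

\bibitem[LS]{LS} F. Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem[MNS]{MNS} F. C. Marques, A. Neves and A. Song, \emph{Equidistribution of minimal hypersurfaces for generic metrics}, Invent. Math. \textbf{216} (2019), 421--443.

\bibitem[Mo]{Mo} J. Moser, \emph{A fixed point theorem in symplectic geometry}, Acta Math. \textbf{141} (1978), 17--34.

\bibitem[SW]{SW} D. Salamon and J. Weber, \emph{Floer homology and the heat flow}, Geom. Funct. Anal. \textbf{16} (2006), 1050--1138.

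\bibitem[Si]{Si} J.-C. Sikorav, \emph{Rigidit\'e symplectique dans le cotangent de $T^n$}, Duke Math. J. \textbf{59} (1989), 759--763.

\bibitem[Zi]{Zi} W. Ziller, \emph{The free loop space of globally symmetric spaces}, Invent. Math. \textbf{41} (1977), 1--22.

\bibitem[Zil]{Zil} F. Ziltener, \emph{Coisotropic submanifolds, leaf-wise fixed points, and presymplectic embeddings}, J. Symplectic Geom. \textbf{8} (2010), 95--118.

\end{thebibliography}

\end{document}
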